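\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,array}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Defi}[theo]{Definitions}
\newtheorem{example}[theo]{Example}
\newtheorem{rema}[theo]{Remark}

\newcommand{\W}{\widetilde{S}_{k+1}}
\newcommand{\Gr}{\widetilde{S}^{0}_{k+1}}
\newcommand{\F}{\mathcal{F}^{(k)}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\nwc}{\overline{wc}}
\newcommand{\lft}{\mathrm{left}}

\title{\bf A short proof of the generalized Murnaghan-Nakayama rule for $K$-$k$-Schur and $k$-Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
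Nguyen proved a Murnaghan-Nakayama rule for a family of symmetric functions that is defined by Pieri rules and covers both the $K$-$k$-Schur and the $k$-Schur functions. We derive this rule from Newton's identity by grouping its terms once, into classes of size one, two or four. The coefficients in the rule are, up to sign, the value and the first difference of a linear function, and all other terms cancel because the second difference is zero. We also state a condition that the original proof uses tacitly, and show that it cannot be dropped.
\end{abstract}

\section{Introduction}
The Murnaghan-Nakayama rule writes the product of a power sum $p_r$ and a Schur function as a signed sum of Schur functions, one for each way of adding a ribbon of size $r$ to a partition \cite{Mac95}. Iterating it gives the character table of the symmetric group. Fomin and Greene \cite{FG98} found a version in noncommuting variables, in which $p_r$ becomes a signed sum of hook words.

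The $k$-Schur functions $s^{(k)}_w$ represent the Schubert classes in the homology of the affine Grassmannian \cite{Lam08}, and they are determined by a Pieri rule \cite{LM07}. Bandlow, Schilling and Zabrocki \cite{BSZ11} obtained their Murnaghan-Nakayama rule by carrying the hook word expansion over to the affine nilCoxeter algebra.

The $K$-$k$-Schur functions $g^{(k)}_w$ play the same role in $K$-homology \cite{LSS10,Mor12}. Nguyen \cite[Theorem 8.1]{Ngu22} treated both families as cases of one family $\F_w$, working in an algebra with no relation on the squares of the generators. Words with repeated letters then survive, and the rule has three kinds of terms. The proof sorts the products $\bh_{r-i}\be_i$ into sets of weak hook words, reaches the hook Schur functions by two telescoping sums, and reaches the power sum by a third one and a double summation \cite[Lemmas 5.3, 7.4--7.6]{Ngu22}. We know of no other proof.

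In this paper we replace that chain of lemmas by one step (Lemma \ref{p_hook}), from which the rule follows (Theorem \ref{MN}). Newton's identity writes the power sum as a sum over pairs of sets $(L,R)$, with weight $(-1)^{|R|}|L|$. We mark at most two letters that can pass between $L$ and $R$ without changing the corresponding product. Summing over the two positions of such a letter takes a difference of the linear function $|L|$. So the coefficient is $\pm|L|$, $\pm1$ or $0$ when there are zero, one or two such letters. No expansion of hook Schur functions, telescoping sum or boundary term occurs.

The ingredients have precedents. Moving the second marked letter is the involution of Fomin and Greene \cite[Section 5]{FG98}, which is also used in \cite{BSZ11,Ngu22}. Moving the first one is implicit in the expansions of $\bh_{r-i}\be_i$ in \cite{BSZ11,Ngu22}. Newton's identity, with one vanishing factor for each connected component, is used on skew diagrams by Hiep and Thuy \cite{HT26} for dual stable Grothendieck functions, and a related cancellation appears in \cite{Lam05}. Our contribution is to see the two moves as the same move, and to make them simultaneously in Newton's sum.

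One point in the statement needs care. If the power sum acts word by word, we prove the rule under exactly the hypotheses of \cite{Ngu22}. If it acts by composing Pieri operators, the proof in \cite{Ngu22} also uses an unstated condition, called (G) below. This condition holds for $g^{(k)}_w$ and $s^{(k)}_w$, and without it the statement is false (Example \ref{counter}).

Sections \ref{affine} and \ref{hook} fix notation. The whole proof is in Sections \ref{noncom} and \ref{general}, and it uses no result of \cite{Ngu22}. Sections \ref{Kk} and \ref{kS} specialize the rule to the two families.

\section{Affine symmetric group}\label{affine}
\begin{Defi}
Fix $k\geq1$. A \emph{letter} is an element of $\mathbb{Z}/(k+1)\mathbb{Z}$, which we identify with $[0,k]$. The group $\W$ has generators $s_0,\dots,s_k$ and relations $s_i^2=1$ and
\begin{equation}\label{rel}
s_is_{i+1}s_i=s_{i+1}s_is_{i+1}\quad(\text{if }k\geq2),\qquad s_is_j=s_js_i\quad(i-j\neq\pm1).
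\end{equation}
Its length function is $l$. An element $w$ is \emph{Grassmannian} if $l(ws_j)>l(w)$ for all $j\neq0$, and $\Gr$ is the set of these elements.
\end{Defi}

\section{Weak hook words}\label{hook}
The notions in this section are those of \cite[Section 5]{Ngu22}.

\begin{Defi}\label{def_hook}
Let $\mathcal{A}_k$ be the $\mathbb{Z}$-algebra on generators $A_0,\dots,A_k$ subject only to the relations \eqref{rel}. A \emph{word} $u=A_{m_1\dots m_r}$ is a sequence of letters. It represents the monomial $A_{m_1}\cdots A_{m_r}$ and has \emph{weak length} $\widetilde{l}(u)=r$. Different words are counted separately, even if they represent the same monomial.

Let $S$ be a nonempty proper subset of $[0,k]$, and let $z$ be the smallest integer of $[0,k]$ outside $S$. We compare the letters of $S$ in the order
\[
I_S:\quad z+1<z+2<\dots<z+k .
\]
Let $a$ be the least letter of $S$; note that $a-1\notin S$. Let $b$ be the least letter of $S$ such that $b>a$ and $b-1\notin S$, if there is one. (It is called $u_{min}$ in \cite{Ngu22}.)

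A word $u=A_{m_1\dots m_r}$ whose set of letters is $S$ is a \emph{weak hook word} if it has one of the forms
\[
\text{type }V:\ m_1>\dots>m_j<\dots<m_r,\qquad
\text{type }U:\ m_1>\dots>m_j=m_{j+1}<\dots<m_r,
\]
where either chain of strict inequalities may be empty. Thus $a$ occurs once in type $V$ and twice in type $U$. An \emph{ascent} is an index $t$ with $m_t<m_{t+1}$. For $X\in\{U,V\}$, we distinguish the following sets of words of type $X$ and weak length $r$ with $i$ ascents:
\begin{itemize}
\item $X^r_{i,c}$ ($k$-connected words): $b$ does not exist;
\item $X^r_{i,wc}$ ($k$-weak connected words): $b$ does not exist, or occurs twice;
\item $X^r_{i,\nwc,\lft}$: $b$ occurs exactly once, to the left of $a$.
\end{itemize}
For a set $Y$ of words, $\underline{Y}\in\mathcal{A}_k$ is the sum of its members.
\end{Defi}

\begin{example}
For $k=4$ and $S=\{1,3\}$ we have $a=1$ and $b=3$. Hence $A_{313}\in V^3_{1,wc}$ and $A_{311}\in U^3_{0,\nwc,\lft}$. For $S=\{1,2\}$ there is no $b$, and $A_{211}\in U^3_{0,wc}$.
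\end{example}

\section{Noncommutative symmetric functions}\label{noncom}
\begin{Defi}
For $L\subsetneq[0,k]$, let $d_L$ be the product of the $A_m$ with $m\in L$, taken in any order in which $m$ precedes $m-1$ whenever both lie in $L$. Let $i_L$ be the product in the reverse order. By the commutation relations in \eqref{rel}, the choice of order does not matter. In particular, if $L\subseteq S\subsetneq[0,k]$, we may write $d_L$ in decreasing order and $i_L$ in increasing order for $I_S$. As in \cite{Lam06,BSZ11,Ngu22}, for $r\leq k$ put
\[
\bh_r=\sum_{|L|=r}d_L,\qquad \be_r=\sum_{|R|=r}i_R,\qquad
\bp_r=\sum_{t=0}^{r-1}(-1)^t\sum_{j=0}^{t}(-1)^j\,\bh_{r-t+j}\be_{t-j}.
\]
Boldface distinguishes these elements from the ordinary symmetric functions $h_r,e_r,p_r$. The product $\bh_{r-i}\be_i$ occurs in $\bp_r$ once for each $t=i,\dots,r-1$, always with sign $(-1)^i$. So the definition is Newton's identity
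\begin{equation}\label{newton}
\bp_r=\sum_{i=0}^{r}(-1)^i(r-i)\,\bh_{r-i}\be_i=\sum_{|L|+|R|=r}(-1)^{|R|}\,|L|\;d_Li_R .
\end{equation}
\end{Defi}

\begin{lemm}\label{p_hook}
If $1\leq r\leq k$, then
\begin{equation}\label{p_formula}
\bp_r=\sum_{i=0}^{r-1}(-1)^i\,\underline{V^r_{i,wc}}
+\sum_{i=1}^{r-1}(-1)^i(r-i)\,\underline{U^r_{i-1,wc}}
+\sum_{i=1}^{r-2}(-1)^i\,\underline{U^r_{i-1,\nwc,\lft}}.
\end{equation}
\end{lemm}

\begin{proof}
For a pair $(L,R)$ in \eqref{newton}, the set $S=L\cup R$ is proper because $r\leq k$. Take its letters $a$ and (if it exists) $b$, and call either of them \emph{free} if it lies in only one of $L,R$. A free letter $m$ has $m-1\notin S$, so $A_m$ can be written last in $d_L$ if $m\in L$, and first in $i_R$ if $m\in R$. Hence moving $m$ to the other set preserves $d_Li_R$. It also preserves $S$ and the set of free letters.

These moves split the pairs into classes of size $1$, $2$ or $4$. Represent each class by its pair with all free letters in $L$, and put $i=|R|$ for this pair. With zero, one or two free letters, the class contributes $(-1)^id_Li_R$ to \eqref{newton}, multiplied respectively by
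\[
r-i,\qquad (r-i)-(r-i-1)=1,\qquad (r-i)-2(r-i-1)+(r-i-2)=0 .
\]

The representatives are the pairs in which $L$ contains $a$ and (if it exists) $b$. Write $L$ in decreasing order and then $R$ in increasing order. This is a bijection onto the weak hook words of weak length $r$ in which $b$, if it exists, has an occurrence to the left of $a$; the inverse cuts a word after its first $a$. The word has $i$ ascents if $a\notin R$ and $i-1$ ascents if $a\in R$. Since $a$ or $b$ is free exactly when it occurs once, the classes are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
\text{free letters}&\text{words}&\text{coefficient}\\\hline
\text{none}&U^r_{i-1,wc}&(-1)^i(r-i)\\
a&V^r_{i,wc}&(-1)^i\\
b&U^r_{i-1,\nwc,\lft}&(-1)^i\\
a\text{ and }b&V^r_{i,\nwc,\lft}&0
\end{array}
\]
This is \eqref{p_formula}. The ranges of $i$ there only record that $|L|\geq1$, that $|R|\geq1$ in type $U$, and that $|L|\geq2$ when $b$ exists.
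\end{proof}

\begin{example}
Let $k=4$ and $r=3$, and write a pair as $L\,|\,R$. Here is one class for each row of the table.
\[
\begin{array}{l|l|l}
\text{class}&\text{word}&\text{coefficient}\\\hline
21|1&A_{211}&-2\\
31|3,\quad 3|13&A_{313}&-2+1=-1\\
31|1,\quad 1|13&A_{311}&-2+1=-1\\
431|\emptyset,\quad 43|1,\quad 41|3,\quad 4|13&A_{431}&3-2-2+1=0
\end{array}
\]
\end{example}

\section{The generalized Murnaghan-Nakayama rule}\label{general}
\begin{Defi}
Let $\varphi$ be a representation of $\mathcal{A}_k$ on $\mathbb{C}[\W]$, and write $u*w=\varphi(u)(w)$. Let $\psi:\mathcal{A}_k\times\W\to\mathbb{R}$ be \emph{$\varphi$-compatible}, meaning that $\psi(uv,w)=\psi(u,v*w)\psi(v,w)$ for monomials $u,v$ whenever $v*w\in\W$. Let $\{\F_w\}_{w\in\Gr}$ be symmetric functions with $\F_{id}=1$. For $w\in\Gr$, define a linear map $\Phi_w$ on $\mathcal{A}_k$ by its values on monomials:
\[
\Phi_w(u)=\begin{cases}\psi(u,w)\,\F_{u*w}&\text{if }u*w\in\Gr,\\ 0&\text{otherwise.}\end{cases}
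\]
We assume that $\bh_r$ and $\be_r$ act linearly on the span of the family by the \emph{Pieri rules} of \cite[Section 7]{Ngu22}:
\begin{equation}\label{pieri}
\bh_r.\F_w=\Phi_w(\bh_r),\qquad \be_r.\F_w=\Phi_w(\be_r)\qquad(0\leq r\leq k).
\end{equation}

There are two ways to let $\bp_r$ act. Acting word by word gives $\Phi_w(\bp_r)$. Composing the Pieri operators gives
\begin{equation}\label{compose}
\bp_r.\F_w=\sum_{i=0}^{r}(-1)^i(r-i)\,\bh_{r-i}.\bigl(\be_i.\F_w\bigr).
\end{equation}
When the Pieri operators are multiplication by $h_r$ and $e_r$, the sum \eqref{compose} is the ordinary product $p_r\F_w$ by Newton's identity \cite[I.2]{Mac95}. To compare the two actions we use the condition
\begin{equation}\tag{G}
d_Li_R*w\in\Gr\ \Longrightarrow\ i_R*w\in\Gr\qquad\text{for }w\in\Gr,\ |L|+|R|\leq k .
\end{equation}
Finally, once $w$ is fixed, an extra superscript $w'$ on a set of words selects its members $u$ with $u*w=w'$.
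\end{Defi}

\begin{theo}[{\cite[Theorem 8.1]{Ngu22}}]\label{MN}
Assume that $\psi(u,w)=\widetilde{\psi}(\widetilde{l}(u),u*w,w)$ for some function $\widetilde{\psi}$. Let $1\leq r\leq k$ and $w\in\Gr$. Then $\Phi_w(\bp_r)$ equals
\begin{equation}\label{rule}
\sum_{w'\in\Gr}\widetilde{\psi}(r,w',w)\left(\sum_{i=0}^{r-1}(-1)^i|V^{r,w'}_{i,wc}|+\sum_{i=1}^{r-1}(-1)^i(r-i)|U^{r,w'}_{i-1,wc}|+\sum_{i=1}^{r-2}(-1)^i|U^{r,w'}_{i-1,\nwc,\lft}|\right)\F_{w'}.
\end{equation}
If {\rm(G)} holds, then $\bp_r.\F_w$ also equals \eqref{rule}.
\end{theo}

\begin{proof}
Apply $\Phi_w$ to \eqref{p_formula}. A word $u$ in that formula is sent to $\widetilde{\psi}(r,w',w)\F_{w'}$ if $u*w=w'$ is Grassmannian, and to $0$ otherwise. This gives \eqref{rule}.

Next, \eqref{pieri} and the compatibility of $\psi$ turn \eqref{compose} into
\begin{equation}\label{two_steps}
\bp_r.\F_w=\sum_{\substack{|L|+|R|=r\\ i_R*w\in\Gr}}(-1)^{|R|}\,|L|\;\Phi_w(d_Li_R).
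\end{equation}
Under (G), a pair with $i_R*w\notin\Gr$ has $\Phi_w(d_Li_R)=0$. We may then sum over all pairs, and \eqref{newton} gives $\bp_r.\F_w=\Phi_w(\bp_r)$.
\end{proof}

\begin{rema}
The proof in \cite{Ngu22} drops the restriction $i_R*w\in\Gr$ from \eqref{two_steps} without comment, and this is where it uses (G). For arbitrary $\varphi$, our proof shows that \eqref{rule} equals $\bp_r.\F_w$ plus the terms that this restriction excludes from \eqref{two_steps}.
\end{rema}

\section{The case of \texorpdfstring{$K$-$k$}{K-k}-Schur functions}\label{Kk}
\begin{Defi}
Let $A_i*x=s_ix$ if $l(s_ix)>l(x)$, and $A_i*x=x$ otherwise. Put $\psi(u,w)=(-1)^{\widetilde{l}(u)-l(u*w)+l(w)}$. The $K$-$k$-Schur functions $g^{(k)}_w$ satisfy \eqref{pieri} for these data, with $\bh_r$ acting as multiplication by $h_r$ and $\be_r$ as multiplication by the one-column function $g^{(k)}_{(1^r)}$ \cite{LSS10,Mor12}. See \cite{Tak19} for this notation.
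\end{Defi}

Condition (G) holds because no $A_i$ sends a non-Grassmannian element to a Grassmannian one. Indeed, if $l(xs_j)<l(x)$ and $l(s_ix)>l(x)$, then
\begin{equation}\label{descent}
l(s_ixs_j)\leq l(xs_j)+1=l(x)<l(s_ix).
\end{equation}

\begin{coro}[{\cite[Corollary 9.2]{Ngu22}}]\label{MN_g}
If $1\leq r\leq k$ and $w\in\Gr$, then $\bp_r.g^{(k)}_w$ is given by \eqref{rule} with $\F_{w'}=g^{(k)}_{w'}$ and $\widetilde{\psi}(r,w',w)=(-1)^{r-l(w')+l(w)}$.
\end{coro}

\begin{rema}
Here $\bp_r$ need not act as the ordinary power sum. For $k\geq3$, the first Pieri rule gives $h_1^2=h_2+g^{(k)}_{(1,1)}-h_1$, so $g^{(k)}_{(1,1)}=e_2+e_1$. By \eqref{compose}, $\bp_3$ then acts as multiplication by $p_3+p_1^2$. The coefficients in Corollary \ref{MN_g} therefore differ from those for ordinary power sums, which are computed for large $k$ in \cite{HT26}.
\end{rema}

\section{The case of \texorpdfstring{$k$}{k}-Schur functions}\label{kS}
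\begin{Defi}\label{dot}
Let $A_i*x=s_ix$ if $l(s_ix)>l(x)$, and $A_i*x=0$ otherwise. Put $\psi=1$. The $k$-Schur functions $s^{(k)}_w$ satisfy \eqref{pieri} for these data, with $\bh_r$ and $\be_r$ acting as multiplication by $h_r$ and $e_r$ \cite{LM07,Lam06}.
\end{Defi}

Again (G) follows from \eqref{descent}. Now $A_i^2$ acts as zero, and hence so does every word of type $U$. The same is true of a weak hook word in which $b$ occurs twice, since $A_b$ commutes with all the letters between its two occurrences. Only the $k$-connected words of type $V$ remain in \eqref{rule}.

\begin{coro}[{\cite[Theorem 3.1]{BSZ11}}]
If $1\leq r\leq k$ and $w\in\Gr$, then
\[
p_r\,s^{(k)}_w=\sum_{w'\in\Gr}\ \sum_{i=0}^{r-1}(-1)^i\,|V^{r,w'}_{i,c}|\;s^{(k)}_{w'}.
\]
\end{coro}

A small change in this representation shows that (G) cannot be omitted from the last assertion of Theorem \ref{MN}.

\begin{example}\label{counter}
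Let $k\geq2$, and let $N(x)$ be the set of reflections $t\in\W$ with $l(xt)<l(x)$. We use two standard facts \cite[Sections 1.3--1.4]{BB05}. First, the step from $x$ to $s_ix$ adds the reflection $x^{-1}s_ix$ to $N(x)$ if the length goes up, and removes it otherwise. Second, when the letters of a reduced word are applied to $x$ in turn, no reflection is affected twice.

Set $A_i*x=0$ if this step removes a reflection other than $s_1$, and $A_i*x=s_ix$ otherwise. A reduced word for $v$ then sends $x$ to $vx$ if $N(x)\setminus N(vx)\subseteq\{s_1\}$, and to $0$ otherwise. The result depends only on $v$ and $x$, so the relations \eqref{rel} hold and we have a representation.

If $x$ is Grassmannian, then $s_1\notin N(x)$, so reduced words act on $x$ exactly as in Definitions \ref{dot}. The words $d_L$ and $i_R$ are reduced. Hence the $k$-Schur functions still satisfy \eqref{pieri} with $\psi=1$. However, $A_{11}*id=id$, and no other word of weak length $2$ fixes $id$. For $r=2$ and $w=id$, the sum \eqref{rule} thus has constant term $-1$, whereas $\bp_2.\F_{id}=p_2$ has constant term $0$.
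\end{example}

\end{document}
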